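\documentclass[reqno]{amsart}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\oF}{\overline{F}}
\newcommand{\oa}{\overline{a}}
\newcommand{\wS}{\widetilde{\Sigma}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\allowdisplaybreaks

\begin{document}

\title[Scaling limits of coupled random walks]{The scaling limits of coupled continuous time random walks \\ and their domains of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the scaling limits of continuous time random walks whose jumps depend in an arbitrary way on the waiting times, and we give necessary and sufficient conditions for convergence. No moment or tail condition is imposed, the centering is arbitrary, and only the one-dimensional marginals are assumed to converge. Two regimes occur. Either the space-time walk is attracted to an operator stable pair, and the limit is governed by a coupled non-local equation, or the limit is a stable L\'evy process. We also study convergence at a single time. A smooth limit law is necessarily stable, which leads to a necessary and sufficient condition for the central limit theorem for renewal-reward processes. In contrast, we construct a coupled walk that has a non-degenerate limit law but no scaling exponent. Thus the converse theorems of Darling--Kac and Dynkin--Lamperti do not extend to general couplings.
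\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A continuous time random walk (CTRW) waits for a time $W_1$, jumps by $J_1$, waits for a time $W_2$, jumps by $J_2$, and so on, the pairs $(J_k,W_k)$ being independent and identically distributed. The model goes back to Montroll and Weiss \cite{MW}. It is used for anomalous transport and for tick-by-tick prices, and in applied probability it is known as the renewal-reward process. The walk is called \emph{coupled} when a jump may depend on the waiting time that precedes it \cite{SKW}.

The limit theory of coupled walks has been developed in one direction. One assumes that the space-time walk, formed by the partial sums of $(J_k,W_k)$, converges after rescaling to a L\'evy process $(A,S)$. One then proves that the CTRW converges to $A(L(t)-)$, where $L$ is the inverse of the subordinator $S$; see \cite{Kot,BMS,MS08,SH,MS14}. Ascione, Scalas, Toaldo and Torricelli \cite{ASTT} studied the case $A=M\circ S$, with $M$ an independent Feller process. There the limit is $M(H(t))$, where $H$ is the undershooting of $S$, and they proved that it is governed by a well-posed equation in which space and time cannot be separated. For a Brownian motion and an $\alpha$-stable subordinator the equation is
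\begin{equation}\label{eq:intro}
\left(\partial_t-\tfrac12\Delta\right)^\alpha q(t,x)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)}\,q(0,x).
\end{equation}
Governing equations for further couplings are treated in \cite{BT1} and surveyed in \cite{BT2}.

As is remarked in \cite{ASTT}, the study of CTRW limits is not exhaustive. The basic missing statement is a converse. Are these the only processes, and hence the only equations, that a coupled walk can produce on large scales? Is the hypothesis on the space-time walk necessary? Converse theorems are classical for two special couplings. For $J\equiv1$ there is the theorem of Darling and Kac \cite{DK}, and for $J=W$ the theorem of Dynkin \cite{Dy} and Lamperti \cite{La}. In both, a non-degenerate limit law for the rescaled position at a single large time forces regular variation. Kesten \cite{Ke} studied related questions for occupation times of semi-Markov chains. For general couplings, Glynn and Whitt \cite{GW} found the necessary condition for a Gaussian limit when $\E W<\infty$ and the normalization is $\sqrt t$. We know of no converse for a general coupling and a general normalization.

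Our main result, Theorem \ref{thm:main}, is such a converse. Let $X$ be the CTRW and suppose only that $(X(ct)-b_c(t))/a(c)$ has, for each $t>0$, a non-degenerate limit law as $c\to\infty$, and that these laws shrink to the origin as $t\downarrow0$. Then one of two things happens. In the first regime $W$ has a regularly varying tail of index $-\alpha\in(-1,0)$, the centering is superfluous, and the space-time walk converges. In the second, $\E[W\wedge t]$ is slowly varying, the centering is linear in time, and the limit is a stable L\'evy process. In each regime we obtain conditions on $(J,W)$ that are necessary and sufficient. The second regime involves a condition on the age process which appears to be new. For instance, let $J=W+G$ with $G$ an independent standard Gaussian variable. Then $X(t)$ is asymptotically normal if $\bP(W>t)\sim1/(t\log t)$, but not if $\bP(W>t)\sim1/t$.

Convergence at a single time behaves differently. It still suffices in the second regime, and that regime can be recognized from the smoothness of the limit law (Theorem \ref{thm:single}). In the first regime it does not suffice. Theorem \ref{thm:example} gives a coupled walk for which $X(t)/a(t)$ converges in law although $\log a(t)/\log t$ has no limit. A perfect scaling collapse of the propagator is therefore no evidence that an anomalous exponent exists.

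Once the centering is known to be trivial, we invert the Montroll--Weiss formula, in the tradition of \cite{DK,Dy,La,Ke}. The main work lies in controlling the centering, about which nothing is assumed, and we do this with two maximum principles. We normalize each coordinate separately and do not treat general matrix normalizations. Nor do we describe all the laws that can occur at a single time when $a$ is not regularly varying of positive index.

\subsection*{Structure of the article and summary of the results}
\begin{itemize}
\item Section \ref{sec:prelim} fixes the notation and collects renewal estimates.
\item Section \ref{sec:center} shows that every admissible centering is linear, up to an error controlled by the normalization.
\item Section \ref{sec:main} contains the classification, Theorem \ref{thm:main}, and its proof. We then identify the domain of attraction of the process governed by \eqref{eq:intro}, and give a short proof of the semi-Markov property conjectured in \cite{ASTT}.
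\item Section \ref{sec:single} deals with a single time. It contains Theorem \ref{thm:single}, the criterion for the central limit theorem (Corollary \ref{cor:clt}) and the counterexample (Theorem \ref{thm:example}).
\item The appendix proves an integral representation used in the counterexample.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{The walk}
Let $(J_k,W_k)$, $k\ge1$, be independent copies of a random vector $(J,W)$ with values in $\R^d\times(0,\infty)$. Set
\[
\Sigma_k=\sum_{j\le k}J_j,\quad T_k=\sum_{j\le k}W_j,\quad N(t)=\max\{k:T_k\le t\},\quad X(t)=\Sigma_{N(t)},\quad \gamma(t)=t-T_{N(t)}.
\]
Thus $X$ is the CTRW and $\gamma$ is its age process. Non-integer indices are rounded down. Quotients, products and powers of vectors are taken coordinatewise, and $\Rightarrow$ denotes convergence in law. The letter $C$ denotes constants that may change from line to line. For regular variation we refer to \cite{BGT}.

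If $\tau$ is a stopping time of the sequence $(J_k,W_k)$, then
\begin{equation}\label{eq:regen}
X(t)=\Sigma_\tau+X'(t-T_\tau)\qquad\text{on }\{T_\tau\le t\},
\end{equation}
where $X'$ is a copy of $X$ independent of the first $\tau$ steps. Summing over the value of $N(t)$ gives the Montroll--Weiss formula
\begin{equation}\label{eq:MW}
\int_0^\infty\lambda e^{-\lambda t}\,\E e^{i\xi\cdot X(t)}\,dt=\frac{1-\E e^{-\lambda W}}{1-\E e^{i\xi\cdot J-\lambda W}},\qquad\lambda>0,\ \xi\in\R^d.
\end{equation}

\subsection{Renewal estimates}
We use the functions
\[
\oF(t)=\bP(W>t),\qquad m(t)=\E[W\wedge t],\qquad n(t)=\frac{t}{m(t)},\qquad\kappa(t)=n(t)\oF(t)\in[0,1].
\]
Roughly, $n(t)$ is the number of steps made by time $t$, and $\kappa(t)$ is the chance of meeting a waiting time longer than $t$ among them. The function $n$ is continuous, non-decreasing and unbounded. For $\theta\le1$ we have $n(\theta t)\ge\theta n(t)$ and $\kappa(\theta t)\ge\theta\kappa(t)$. Moreover,
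\begin{equation}\label{eq:mk}
m(t)-m(t/2)\ge\tfrac12\kappa(t)m(t),\qquad m(Kt)\le(1+K\kappa(t))\,m(t),
\end{equation}
so $m$ is slowly varying if and only if $\kappa(t)\to0$.

Let $U=\sum_{k\ge0}\bP(T_k\in\cdot)$ be the renewal measure and write $U(t)=U([0,t])$. If $\E W=\infty$, the renewal theorem gives $U(\{t\})\to0$ as $t\to\infty$ \cite[Chapter XI]{Fe}. The next lemma is standard; for (b) compare \cite{Er}.

\begin{lem}\label{lem:ren}
For $t,x>0$ and $k\ge0$:
\begin{itemize}
\item[(a)] $\bP(T_k>t)\le\E[1\wedge T_k/t]\le k/n(t)$;
\item[(b)] $n(t)\le U(t)\le(t+x)/m(x)$, and in particular $U(t)\le2n(t)$;
\item[(c)] $\int_0^t\bP(\gamma(s)\le x)\,ds\le U(t)m(x)$;
\item[(d)] $\bP(\gamma(t)>2x)\le2(m(t)-m(x))_+/m(x)$.
\end{itemize}
\end{lem}
\begin{proof}
Item (a) follows from the subadditivity of $y\mapsto1\wedge y$, and (b) from Wald's identity for the waiting times truncated at $t$ and at $x$. For (c), each $k$ with $T_k\le t$ contributes at most $W_{k+1}\wedge x$ to the time during which $\gamma\le x$. For (d), write the probability as $\int_{[0,t-2x)}\oF(t-s)U(ds)$ and cut the domain into the intervals $\{jx<t-s\le(j+1)x\}$, where $j\ge2$ and $jx<t$. Each has $U$-mass at most $U(x)\le2x/m(x)$, and $x\oF(jx)\le m(jx)-m((j-1)x)$.
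\end{proof}

\begin{defin}
A sequence of values $c\to\infty$ is \emph{regular} if $m(ct)/m(c)\to1$ along it, for every $t>0$.
\end{defin}

If $m$ is slowly varying, every sequence is regular. If $\liminf\kappa=0$, a regular sequence exists: take $s_j\to\infty$ with $\kappa(s_j)\le j^{-2}$, put $c_j=js_j$ and use \eqref{eq:mk}. Along a regular sequence,
\[
n(c)\,\E[1-e^{-\lambda W/c}]=\lambda^2\int_0^\infty e^{-\lambda t}\frac{m(ct)}{m(c)}\,dt\longrightarrow\lambda.
\]
Consequently, in probability and locally uniformly in $t$,
\begin{equation}\label{eq:lln}
T_{tn(c)}/c\to t,\qquad N(ct)/n(c)\to t.
\end{equation}

\subsection{Normalizing functions}\label{sec:norm}
Let $d=1$ and suppose that, for some $a(t)>0$ and $b(t)\in\R$,
\begin{equation}\label{eq:one}
Z_t:=\frac{X(t)-b(t)}{a(t)}\Rightarrow Z\quad\text{as }t\to\infty,\qquad Z\text{ non-degenerate}.
\end{equation}
We write $\chi(\xi)=\E e^{i\xi Z}$. Choose two levels at which the quantile function of $Z$ is continuous and takes different values. For $t\ge t_0>1$, with $t_0$ large, redefine $a(t)$ and $b(t)$ so that $Z_t$ and $Z$ have the same quantiles at these levels. For $t<t_0$ put $a=1$ and $b=0$. This changes $a$ and $b$ by $o(a)$ and makes them Borel and locally bounded, which we assume from now on. If $a$ is regularly varying of positive index, we may also take it continuous, non-decreasing and at least $1$. Define
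\[
v(c)=\frac{b(c)}{c},\qquad\oa(c)=\sup_{s\le c}a(s),\qquad a_\eps(c)=\sup_{1\le s\le c}(c/s)^\eps a(s)\ge\oa(c)\quad(c\ge1).
\]
Note that $a_\eps(\theta c)\le\theta^\eps a_\eps(c)$ for $1/c\le\theta\le1$.

For every $p>0$ there is $K$ such that $\bP(|X(t)-b(t)|>K\oa(t))\le p$ for all $t\ge0$. By \eqref{eq:regen} it follows that, for every $t$ and every stopping time $\tau$,
\begin{equation}\label{eq:R}
\bP\big(T_\tau\le t,\ |\Sigma_\tau+b(t-T_\tau)-b(t)|>2K\oa(t)\big)\le2p.
\end{equation}

\section{Estimates on the centering}\label{sec:center}
In this section $d=1$ and \eqref{eq:one} holds. No regularity of $a$ is assumed.

\subsection{Scales at which the walk can be trapped}
Let $V_t(B)=\sum_{k\ge0}\bP(\Sigma_k\in B,\,T_k\le t)$, a measure of total mass $U(t)$. Since $N(t)=k$ on $\{T_k\le t<W_{k+1}\}$, we have
\begin{equation}\label{eq:dom}
\bP(X(t)\in B)\ge\oF(t)V_t(B).
\end{equation}

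\begin{lem}\label{lem:trap}
For every $\eta>0$ there is $C$ such that, whenever $c$ is large and $\kappa(c)\ge\eta$:
\begin{itemize}
\item[(a)] $|b(c)|\le Ca(c)$ and $V_c([-Ca(c),Ca(c)])\ge n(c)/2$;
\item[(b)] $\bP(\sup_{t\le c/2}|X(t)|>Ca(c))\le1/16$;
\item[(c)] $n(c)\,|1-\E e^{i\xi J/a(c)}|\le C(1+\xi^2)$ for all $\xi\in\R$.
\end{itemize}
\end{lem}
\begin{proof}
Write $a,b,n$ for the values at $c$. Choose $K$ so that $\bP(X(c)\notin I)\le\eta/100$ for large $c$, where $I=[b-Ka,b+Ka]$. By \eqref{eq:dom}, $V_c(\R\setminus I)\le n/100$.

(a) Let $k=\lfloor n/8\rfloor$, and let $i,j$ be uniform on $\{0,\dots,k\}$, independent of each other and of the walk. Each of $i$, $j$, $i+j$ takes any given value with probability at most $8/n$. Hence each of $\Sigma_i$, $\Sigma_{i+j}-\Sigma_i$, $\Sigma_{i+j}$ lies outside $I$, jointly with $T_{2k}\le c$, with probability at most $8/100$. Also $\bP(T_{2k}>c)\le1/4$. So all three lie in $I$ with positive probability, which forces $|b|\le3Ka$. Thus $I\subset[-4Ka,4Ka]$, and (a) follows because $U(c)\ge n$.

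(b) For $s\in[c/2,c]$, \eqref{eq:dom} gives $\bP(X(s)\in I)\ge\oF(c)(n/2-n/100)\ge\eta/4$. Let $\tau$ be the first index with $|\Sigma_\tau|>8Ka$. If $T_\tau\le c/2$ and $X'(c-T_\tau)\in I$, then $X(c)\notin I$. Therefore $\bP(T_\tau\le c/2)\,\eta/4\le\eta/100$.

(c) Let $k=\lfloor n/32\rfloor$, so that $\bP(T_k>c/2)\le1/16$. By the proof of (b), $\bP(|\Sigma_j|>8Ka)\le1/8$ for $j\le k$. Put $w=\E e^{i\xi J/a}$ with $|\xi|\le1/(32K)$. Then $|1-w^j|\le1/2$ for all $j\le k$, and so
\[
\frac k2\,|1-w|\le\Big|\sum_{j<k}w^j\Big|\,|1-w|=|1-w^k|\le\frac12.
\]
The bound extends to all $\xi$ because $\xi\mapsto|1-\E e^{i\xi J/a}|^{1/2}$ is subadditive.
\end{proof}

\subsection{The centering is almost linear}
Inequality \eqref{eq:R} says that $b$ is approximately additive, but only with high probability, and only along increments whose law may be singular. A maximum principle turns this into a uniform estimate.

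\begin{prop}\label{prop:lin}
For every $\eps\in(0,1)$ there is $C$ such that, for all $c\ge1$ and all $\theta=2^{-j}\in[1/c,1]$,
\begin{equation}\label{eq:lin}
\sup_{t\le\theta c}|b(t)-v(c)t|\le C\theta^\eps a_\eps(c).
\end{equation}
In particular,
\begin{equation}\label{eq:vv}
|v(c')-v(c)|\le Ca_\eps(c)/c'\qquad\text{for }1\le c'\le c.
\end{equation}
\end{prop}
\begin{proof}
Let $\omega(c)=\inf_{v\in\R}\osc_{[0,c]}(b(t)-vt)$. We claim that for every integer $Q>3$ and all large $s$,
\begin{equation}\label{eq:rec}
\omega(Qs)\le4\,\omega(3s)+C_Q\,\oa(Qs).
\end{equation}
Take $K$ corresponding to $p=1/100$ in \eqref{eq:R}. Put $D=2K\oa(Qs)$ and $\tau=N(s)+1$, so that $T_\tau>s$.

\emph{Case 1: $\bP(T_\tau\le3s)\ge1/2$.} Let $v$ be a median of $\Sigma_\tau/T_\tau$ conditionally on $T_\tau\le3s$, and set $e(t)=b(t)-vt$. The events $\{T_\tau\le3s,\ \pm(\Sigma_\tau-vT_\tau)\le0\}$ both have probability at least $1/4$. By \eqref{eq:R}, for every $t\in[3s,Qs]$ there are $x_\pm\in(s,3s]$ such that
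\begin{equation}\label{eq:mp}
e(t-x_-)-D\le e(t)\le e(t-x_+)+D.
\end{equation}
Iterating each inequality at most $Q$ times gives $\osc_{[0,Qs]}e\le\osc_{[0,3s]}e+2QD$. Now let $v'$ be arbitrary and $e'(t)=b(t)-v't$. Then \eqref{eq:mp} at $t=3s$ yields $|v-v'|s\le D+\osc_{[0,3s]}e'$. Hence $\osc_{[0,3s]}e\le4\osc_{[0,3s]}e'+3D$, and \eqref{eq:rec} follows.

\emph{Case 2: $\bP(T_\tau>3s)>1/2$.} This probability is at most $U(s)\oF(2s)\le2\kappa(2s)$, so $\kappa(2s)\ge1/4$. For large $s$ this can happen only if $\E W=\infty$. We may thus assume that all atoms of $T_\tau$, which are bounded by those of $U$, have mass at most $1/4$. Then there is $M\ge3s$ with $1/4\le\bP(T_\tau\le M)\le1/2$.

Lemma \ref{lem:trap}(b) at $c=2s$ gives $|b|\le CD$ on $[0,s]$. For $s\le t\le M\wedge Qs$ we have $X(t)=X(s)$ with probability at least $1/2$, so $|b(t)-b(s)|\le D$. If $M<t\le Qs$, apply \eqref{eq:R} at the times $t$ and $M$, on the event $\{T_\tau\le M\}$. We find $x\in(s,M]$ with
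\[
|b(t)-b(t-x)|\le|b(M)-b(M-x)|+2D\le CD.
\]
Iteration gives $|b|\le CQD$ on $[0,Qs]$, which proves \eqref{eq:rec}.

Choose $Q$ with $(Q/3)^\eps\ge8$. By \eqref{eq:rec}, the locally bounded ratio $R=\omega/a_\eps$ satisfies $R(Qs)\le\frac12R(3s)+C_Q$ for large $s$, so it is bounded on $[1,\infty)$. Since $b(0)=0$, this gives \eqref{eq:lin} for $\theta=1$, and hence \eqref{eq:vv}. Summing \eqref{eq:vv} over the scales $2^{-i}c$ gives $|v(\theta c)-v(c)|\le C\theta^{\eps-1}a_\eps(c)/c$. Together with the case $\theta=1$ at the scale $\theta c$, this proves \eqref{eq:lin}.
\end{proof}

\section{The classification of scaling limits}\label{sec:main}

\begin{defin}
The walk \emph{has a scaling limit} if there are $a(c)\in(0,\infty)^d$ and $b_c(t)\in\R^d$ such that
\begin{equation}\label{eq:SL}
\frac{X(ct)-b_c(t)}{a(c)}\Rightarrow Y(t)\quad\text{as }c\to\infty,\qquad\text{for each }t>0,
\end{equation}
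where no coordinate of $Y(t)$ is almost surely constant and $Y(t)\Rightarrow0$ as $t\downarrow0$.
\end{defin}

Only one-dimensional marginals enter this definition. Given \eqref{eq:SL}, we put $b(c)=b_c(1)$ and
\[
v(c)=\frac{b(c)}c,\qquad\ell_i(c)=\frac{c\,a_i(c)}{a_i(c)+|b_i(c)|},\qquad\wS^c_k=\frac{\Sigma_k-v(c)T_k}{a(c)}.
\]

\begin{thm}\label{thm:main}
If the walk has a scaling limit, then exactly one of the following holds as $c\to\infty$.
\begin{itemize}
\item[(I)] $\oF$ is regularly varying of index $-\alpha$ for some $\alpha\in(0,1)$, and
\[
\big(\Sigma_{n(c)}/a(c),\ T_{n(c)}/c\big)\Rightarrow(A(1),S(1)),
\]
where $(A,S)$ is a L\'evy process and $S$ is an $\alpha$-stable subordinator.
\item[(II)] $m$ is slowly varying, and for some L\'evy process $A$,
\begin{gather}
\wS^c_{n(c)}\Rightarrow A(1),\label{eq:shear}\\
m(\delta\ell_i(c))\sim m(c)\quad\text{for all }\delta\in(0,1]\text{ and all }i.\label{eq:age}
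\end{gather}
\end{itemize}
There is $h\in(0,\infty)^d$ such that, for all $r>0$, $(A(r^\alpha),S(r^\alpha))\overset d=(r^hA(1),rS(1))$ in case (I), and $A(r)\overset d=r^hA(1)+\mathrm{const}$ in case (II). In case (I), $b_c(t)/a(c)$ converges for every $t$.

Conversely, let $a$ and $b$ be arbitrary. Under (I), $X(ct)/a(c)\Rightarrow A(L(t)-)$, where $L(t)=\inf\{u:S(u)>t\}$. Under (II), $(X(ct)-tb(c))/a(c)\Rightarrow A(t)$. Both limits hold for all finite-dimensional distributions.
\end{thm}

In particular, convergence of the marginals implies convergence of all finite-dimensional distributions. The sufficiency of (I) is known \cite{BMS,SH}. The two regimes are separated by the behavior of $\kappa$. We first study the scales where $\kappa$ is small, and then those where it is not.

\subsection{Regular sequences}

\begin{lem}\label{lem:suff}
Let $a,b$ be arbitrary, and suppose that \eqref{eq:shear} and \eqref{eq:age} hold along a regular sequence. Then along it $(X(ct)-tb(c))/a(c)\Rightarrow A(t)$ in finite-dimensional distributions, also if the times depend on $c$ and converge. Moreover, $(X(c)-b(c))/a(c)-\wS^c_{n(c)}\to0$ in probability.
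\end{lem}
\begin{proof}
We have
\begin{equation}\label{eq:id}
\frac{X(ct)-tb(c)}{a(c)}=\wS^c_{N(ct)}-\frac{v(c)\gamma(ct)}{a(c)},\qquad\frac1{\ell_i(c)}=\frac1c+\frac{|v_i(c)|}{a_i(c)}.
\end{equation}
By Lemma \ref{lem:ren}(d) and \eqref{eq:age}, $\gamma(ct)/\ell_i(c)\to0$ in probability, uniformly for bounded $t$. So the age term is negligible. By Skorokhod's theorem \cite[Chapter 16]{Ka}, \eqref{eq:shear} implies that $u\mapsto\wS^c_{un(c)}$ converges to $A$ in the $J_1$ topology. Since $A$ has no fixed discontinuities, the claims follow from \eqref{eq:lln}.
\end{proof}

In the rest of this subsection and in the next two, $d=1$ and \eqref{eq:one} holds. We call a sequence $c\to\infty$ \emph{dominant} if $a_\eps(c)=O(a(c))$ along it, for some $\eps\in(0,1)$. If $a$ is regularly varying of positive index, every sequence is dominant.

\begin{prop}\label{prop:reg}
Along a sequence that is regular and dominant, \eqref{eq:shear} and \eqref{eq:age} hold with $A(1)\overset d=Z$. If such a sequence exists, then $Z$ is stable of some index $\beta\in(0,2]$, and along the sequence $a(ct)/a(c)\to t^{1/\beta}$ locally uniformly in $t>0$.
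\end{prop}
\begin{proof}
Apply \eqref{eq:R} with $t=c$ and $\tau=\lfloor n(c)/2\rfloor$. By \eqref{eq:lln} and \eqref{eq:lin}, the variables $\wS^c_{n(c)/2}$ are tight. They are sums of a growing number of i.i.d.\ terms. Hence every subsequence has a further subsequence along which $u\mapsto\wS^c_{un(c)}$ converges in $J_1$ to a L\'evy process $A$ \cite[Chapters 15 and 16]{Ka}. We work along it.

Fix $\delta,p\in(0,1)$. For $t\le\theta c$ write
\[
\frac{v(c)\gamma(t)}{a(c)}=\wS^c_{N(t)}-\frac{X(t)-b(t)}{a(c)}-\frac{b(t)-v(c)t}{a(c)}.
\]
When $c\to\infty$ and then $\theta\downarrow0$, each term on the right tends to zero in probability, uniformly in $t\le\theta c$. For the first this follows from \eqref{eq:lln} and the right-continuity of $A$. For the second it follows from $\oa(\theta c)\le C\theta^\eps a(c)$, and for the third from \eqref{eq:lin}. Also $\gamma(t)/c\le\theta$. So there is $\theta>0$ such that $\bP(\gamma(t)\le\delta\ell(c))\ge1-p$ for all $t\le\theta c$ and all large $c$. Lemma \ref{lem:ren}(c) then gives
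\[
(1-p)\,\theta c\le U(\theta c)\,m(\delta\ell(c)).
\]
By Lemma \ref{lem:ren}(b), with $x$ a small multiple of $c$, we have $\limsup U(\theta c)/n(c)\le\theta$. Thus $\liminf m(\delta\ell(c))/m(c)\ge1-p$. As $\ell(c)\le c$, this proves \eqref{eq:age}.

Lemma \ref{lem:suff} now applies. At $t=1$ it shows that $A(1)\overset d=Z$, so the limit does not depend on the subsequence. For general $t$, the convergence of types theorem shows that $A(t)$ has the same type as $Z$. Hence $Z$ is stable, and $a(ct_c)/a(c)\to t^{1/\beta}$ whenever $t_c\to t>0$.
\end{proof}

\subsection{Trapping makes the limit law singular}

\begin{prop}\label{prop:cusp}
If $\xi^2\chi(\xi)\to0$ as $|\xi|\to\infty$, then $\kappa(c)\to0$.
\end{prop}
\begin{proof}
Suppose that $\kappa(c)\ge\eta>0$ along a sequence, and fix $\delta\in(0,1/2)$. The law of $Z$ has no atoms. We first show that there are constants $0<\rho_\delta<\rho'<\infty$ such that, for large $c$,
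\begin{equation}\label{eq:rho}
\rho_\delta\le a(ct)/a(c)\le\rho',\qquad t\in[\delta,1/2].
\end{equation}
The upper bound follows from Lemma \ref{lem:trap}(b), since $Z_{ct}$ cannot have most of its mass in a very short interval. For the lower bound, note that $\kappa(ct)\ge\delta\eta$. Lemma \ref{lem:trap}(a) at the scale $ct$, together with \eqref{eq:dom} at the scale $c$, gives $\bP(|X(c)|\le C_\delta a(ct))\ge\oF(c)n(ct)/2\ge\delta\eta/2$. Since $Z$ has no atoms, $a(ct)/a(c)$ cannot be small.

Fix $\xi$ and set $\chi_c(t)=\E e^{i\xi X(ct)/a(c)}$. By \eqref{eq:rho},
\[
\limsup_c\sup_{\delta\le t\le1/2}|\chi_c(t)|\le\chi^*(\rho_\delta|\xi|),\qquad\text{where }\chi^*(y)=\sup_{|\zeta|\ge y}|\chi(\zeta)|.
\]
Conditioning on the first step gives $\chi_c(t)=\oF(ct)+\E[e^{i\xi J/a(c)}\chi_c(t-W/c);\,W\le ct]$. Integrate this against $n(c)\varphi(t)$, where $\varphi$ is a $C^1$ probability density supported in $[1/4,1/2]$. We obtain
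\[
\eta\le n(c)\int\varphi(t)\oF(ct)\,dt=\int_0^{1/2}\chi_c(t)\,n(c)\,\E\big[\varphi(t)-e^{i\xi J/a(c)}\varphi(t+W/c)\big]\,dt.
\]
By Lemma \ref{lem:trap}(c) and the identity $n(c)\E[1\wedge W/c]=1$, the factor multiplying $\chi_c(t)$ has modulus at most $C(1+\xi^2)\varphi(t)+C$, with $C$ independent of $\delta$. Therefore
\[
\eta\le C(1+\xi^2)\chi^*(\rho_{1/4}|\xi|)+C\chi^*(\rho_\delta|\xi|)+C\delta.
\]
Letting $\xi\to\infty$ and then $\delta\to0$ gives a contradiction.
\end{proof}

\subsection{Convergence of the centering}
When $\kappa$ stays away from zero, Lemma \ref{lem:trap} shows that $b/a$ is bounded. Its convergence is more delicate, because $Z$ alone does not locate the origin. For example, if $Z$ has the Beta$(\alpha,1-\alpha)$ law, then $Z$ is an uncentered limit for $J=W$, and $Z-1$ is an uncentered limit for $J=-W$ with tail index $1-\alpha$. The idea of the next proof is that trapping creates a local excess of mass at the origin. This is impossible at a point where the mass is minimal, and an oscillating origin would have to pass through such a point.

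\begin{prop}\label{prop:center}
Suppose that $a$ is regularly varying of index $h>0$ and that $\kappa(c)\ge\eta>0$ for all large $c$. Then $b(c)/a(c)$ converges.
\end{prop}
\begin{proof}
The function $z(c)=-b(c)/a(c)$ is bounded at infinity. The function $c\mapsto\E\arctan(X(c)/a(c))$ is c\`adl\`ag, with jumps at most $\pi U(\{c\})$. These tend to zero because $\E W=\infty$, so its limit points form an interval. It differs from $\E\arctan(Z-z(c))$ by $o(1)$, hence the limit points of $z(c)$ also form an interval. Suppose that this interval contains a non-empty open interval $I$, and fix $z_1\in I$ that is not an atom of $Z$.

\emph{Step 1: a test function.} Let $w$ be an even continuous probability density, supported in a compact interval on which $\chi\ne0$. The real function $f_0(x)=-\int e^{i\xi(x+z_1)}\chi(\xi)^{-1}w(\xi)\,d\xi$ belongs to $C_0(\R)$, and
\[
\E f_0(Z-z)=-\int\cos(\xi(z-z_1))\,w(\xi)\,d\xi.
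\]
This vanishes at infinity and has a strict global minimum at $z_1$. Approximating $f_0$ uniformly, we find $f\in C^1_c(\R)$ such that $p(z)=\E f(Z-z)$ satisfies $p(z_1)<\inf_{\R\setminus I}p\le0$. There is $C_f$ with $|f|\le C_f$ and $|f(\rho x)-f(x)|\le C_f\log(1/\rho)$ for $\rho\in(0,1]$. Fix $\eps>0$ with $2(h+1)C_f\,\eps<\eta/2$, and set
\[
\Delta_r(x)=(1-|x|/r)_+,\qquad f_*=\Delta_r+\eps f,\qquad\Phi(z)=\E f_*(Z-z).
\]
We have $\Delta_r\ge0$, and $\E\Delta_r(Z-z_1)\to0$ as $r\downarrow0$. So we can fix $r$ such that $\Phi$ attains its global minimum at a point $z_0\in I$, with $\Phi(z_0)<0$.

\emph{Step 2: regeneration.} Let $c\to\infty$ along a sequence with $z(c)\to z_0$, so that $\E f_*(X(c)/a(c))\to\Phi(z_0)$. Fix a small $u>0$, put $k=\lfloor un(c)\rfloor$, and condition on the first $k$ steps. On $\{T_k\le c/2\}$, by \eqref{eq:regen}, $X(c)/a(c)$ has the conditional law of $\rho(Z_s-z')$, where
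\[
s=c-T_k,\qquad\rho=\frac{a(s)}{a(c)}\le1,\qquad z'=-\frac{\Sigma_k+b(s)}{a(s)}.
\]
Since $f_*$ is bounded and Lipschitz, replacing $Z_s$ by $Z$ produces an error that is $o(1)$ uniformly. Moreover, $\Delta_r(\rho x)\ge\Delta_r(x)$ and $\log(1/\rho)\le2hT_k/c+o(1)$. So on this event the conditional expectation of $f_*(X(c)/a(c))$ is at least
\[
\Phi(z')-2hC_f\eps\,T_k/c-o(1)\ge\Phi(z_0)-2hC_f\eps\,T_k/c-o(1).
\]
The complementary event has probability at most $2u$, and on it we use $f_*\ge\Delta_r-\eps C_f$. Take expectations, using Lemma \ref{lem:ren}(a) and $\Phi(z_0)<0$. We get
\begin{equation}\label{eq:upper}
\limsup\E\big[\Delta_r(X(c)/a(c));\,T_k>c\big]\le2(h+1)C_f\eps u<\eta u/2.
\end{equation}

\emph{Step 3: the excess of mass.} Considering the disjoint events $\{T_j\le c<W_{j+1}\}$, $j<k$, we see that
\[
\E\big[\Delta_r(X(c)/a(c));\,T_k>c\big]\ge\oF(c)\sum_{j<k}\E\big[\Delta_r(\Sigma_j/a(c));\,T_j\le c\big].
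\]
For $j<k$ we have $\bP(T_j>c)\le u$ and, by Lemma \ref{lem:trap}(c), $|1-\E e^{i\xi\Sigma_j/a(c)}|\le Cu(1+\xi^2)$. If $u$ is small enough, depending on $r$, every term of the sum is therefore at least $1/2$. The right-hand side is then at least $\eta u/2-o(1)$, which contradicts \eqref{eq:upper}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Assume \eqref{eq:SL} and put $Z=Y(1)$. Each coordinate of $X$ is a one-dimensional CTRW that satisfies \eqref{eq:one}. We modify its normalizing functions as in Subsection \ref{sec:norm}; this does not affect the validity of (I) or (II). By convergence of types, $a(ct)/a(c)$ has a positive limit for every $t$. Hence each $a_i$ is regularly varying, of index $h_i$ say, and $Y(t)\overset d=t^hZ+\mathrm{const}$. Since $Y(t)\Rightarrow0$ as $t\downarrow0$, all $h_i$ are positive. In particular every sequence is dominant.

\emph{The case $\liminf\kappa=0$.} A regular sequence exists, so the coordinates of $Z$ are stable by Proposition \ref{prop:reg}. Proposition \ref{prop:cusp} then gives $\kappa\to0$. Thus $m$ is slowly varying and every sequence is regular. Proposition \ref{prop:reg} gives \eqref{eq:age}. The last assertion of Lemma \ref{lem:suff}, applied to each coordinate, gives \eqref{eq:shear} in $\R^d$ with $A(1)\overset d=Z$. So (II) holds. By Lemma \ref{lem:suff}, $A(r)$ is a translate of $Y(r)$ in law, which is the stated scaling property.

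\emph{The case $\liminf\kappa>0$.} By Proposition \ref{prop:center}, $b(c)/a(c)$ converges. After translating $Z$, we have $X(ct)/a(c)\Rightarrow t^hZ$ for every $t$. In particular $b_c(t)/a(c)$ converges. Set
\[
\psi_c(\xi,\lambda)=n(c)\big(1-\E e^{i\xi\cdot J/a(c)-\lambda W/c}\big),\qquad\phi_c(\lambda)=\psi_c(0,\lambda),
\]
and let $\mathbf e$ be a standard exponential variable independent of $Z$. By \eqref{eq:MW}, for $\lambda>0$,
\[
\frac{\phi_c(\lambda)}{\psi_c(\xi,\lambda)}\longrightarrow g(\xi,\lambda):=\E e^{i\xi\cdot(\mathbf e/\lambda)^hZ}.
\]
We also have
\begin{equation}\label{eq:key}
|\psi_c(\xi,\lambda)-\psi_c(\xi,\lambda')|\le|\phi_c(\lambda)-\phi_c(\lambda')|,\qquad\lambda,\lambda'\ge0.
\end{equation}
The functions $\phi_c$ are concave and increasing, with $\phi_c(1)\in[1/2,1]$. Let $\phi$ be a subsequential limit on $(0,\infty)$. By Lemma \ref{lem:trap}(c) and \eqref{eq:key}, $\psi_c(\xi,\lambda)$ is bounded in $c$. Hence $g$ has no zeros, and $\psi_c\to\psi=\phi/g$ along the subsequence.

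If $\phi$ were constant, then by \eqref{eq:key} $g$ would not depend on $\lambda$, and letting $\lambda\to\infty$ would give $Z=0$. So $\phi$ is not constant. Now let $\xi\to\infty$ along the first coordinate axis. By the Riemann--Lebesgue lemma, applied conditionally on $Z$, $g(\xi,\lambda)\to p$, where $p<1$ is the probability that the first coordinate of $Z$ vanishes. If $p>0$, then \eqref{eq:key} gives $|\phi(\lambda)-\phi(1)|/p\le|\phi(\lambda)-\phi(1)|$, which is impossible. Therefore $p=0$ and $|\psi(\xi,1)|\to\infty$. By \eqref{eq:key} again, $\psi(\xi,\lambda)/\psi(\xi,1)\to1$, that is,
\begin{equation}\label{eq:phi}
\frac{\phi(\lambda)}{\phi(1)}=\lim_{\xi\to\infty}\frac{g(\xi,\lambda)}{g(\xi,1)}.
\end{equation}

The right-hand side does not depend on the subsequence. It follows that $s\mapsto1-\E e^{-sW}$ is regularly varying at zero, with an index $\alpha\in[0,1]$. We have $\alpha\ne0$ because $\phi$ is not constant, and $\alpha\ne1$ because $m$ is not slowly varying. By Karamata's theorems, $\oF$ is regularly varying of index $-\alpha$ and $\phi_c(\lambda)\to\Gamma(2-\alpha)\lambda^\alpha$. Hence $\psi_c\to\psi$ as $c\to\infty$, and
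\[
\E\exp\big(i\xi\cdot\Sigma_{n(c)}/a(c)-\lambda T_{n(c)}/c\big)\to e^{-\psi(\xi,\lambda)},\qquad\psi(\xi,\lambda)=\frac{\Gamma(2-\alpha)\lambda^\alpha}{g(\xi,\lambda)}.
\]
The variables $T_{n(c)}/c$ have an $\alpha$-stable limit, and $\psi$ is continuous in $\xi$. So the continuity theorem gives (I). The scaling property follows from $\psi(r^h\xi,r\lambda)=r^\alpha\psi(\xi,\lambda)$. The two cases exclude each other, since $m$ has index $1-\alpha>0$ under (I).

\emph{The converse.} Under (II) it is Lemma \ref{lem:suff}. Under (I), the space-time walk converges in $J_1$ to $(A,S)$ by Skorokhod's theorem. When this happens with $S$ strictly increasing and unbounded, the CTRW converges in $J_1$ to the right-continuous version of $A(L(\cdot)-)$; this is \cite[Theorem 3.6]{SH}. A fixed $t>0$ lies almost surely outside the closed range of the stable subordinator $S$. So it is a continuity point of the limit, and the finite-dimensional distributions converge. \qed

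\subsection{Governing equations and the semi-Markov property}
In case (I), let $q(t,x)=\E u(x+A(L(t)-))$ with $u$ a Schwartz function. The identity $\psi g=\phi$ is the Fourier--Laplace form of the coupled equation of \cite{BMS},
\[
\psi(-i\nabla,\partial_t)\,q(t,x)=(1-\alpha)t^{-\alpha}u(x).
\]
Theorem \ref{thm:main} thus says that, up to a deterministic translation, every scaling limit is either a L\'evy process or is governed by one of these equations. It also identifies the walks that lead to \eqref{eq:intro}.

\begin{coro}
Let $B$ be a standard Brownian motion in $\R^d$, and let $H$ be the undershooting of an independent $\alpha$-stable subordinator. Then $X(ct)/a(c)\Rightarrow B(H(t))$ for every $t>0$ if and only if, for all $\xi\in\R^d$ and $\lambda>0$,
\[
n(c)\big(1-\E e^{i\xi\cdot J/a(c)-\lambda W/c}\big)\to\Gamma(2-\alpha)\big(\lambda+|\xi|^2/2\big)^\alpha.
\]
\end{coro}
\begin{proof}
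The condition is (I) with $A=B\circ S$, so it is sufficient. Conversely, $B(H(1))$ is not stable, so the limit can only arise in case (I). Since $H(\mathbf e/\lambda)$ has a gamma law, $g(\xi,\lambda)=(1+|\xi|^2/(2\lambda))^{-\alpha}$. Now use \eqref{eq:phi} and $\psi=\phi/g$.
\end{proof}

It is conjectured in \cite[Section 4]{ASTT} that $M(H(t))$ is semi-Markov in the sense of Harlamov \cite{Ha}, that is, that it starts afresh on first leaving any open set. The following elementary argument, in the spirit of \cite{MS14}, covers that process as well as the limits in (I).

\begin{prop}
Let $E$ be a locally compact space with a countable base. Let $(A,S)$ be a conservative Markov additive Feller process on $E\times\R$, with $S(0)=0$. Assume that $S$ is a subordinator with infinite L\'evy measure, relative to the filtration of the pair. Then the right-continuous version $Y^+$ of $A(L(\cdot)-)$ has the Markov property at its first exit time from any open set $O\subset E$.
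\end{prop}
\begin{proof}
We have $Y^+(S(u))=A(u)$, and $Y^+=A(u-)$ on $[S(u-),S(u))$. Let $\zeta=\inf\{u\ge0:A(u)\notin O\}$. The process $\mathbf 1\{0<u\le\zeta,\ A(u-)\notin O\}$ is predictable, and it vanishes for all but countably many $u$. By the compensation formula, it almost surely vanishes at every jump time of $S$. Hence $Y^+$ stays in $O$ on $[0,S(\zeta))$, while $Y^+(S(\zeta))=A(\zeta)\notin O$ if $\zeta<\infty$. So the exit time is $S(\zeta)$. The path of $Y^+$ up to this time is a function of $(A,S)$ on $[0,\zeta]$. The path after it is built from $(A(\zeta+\cdot),S(\zeta+\cdot)-S(\zeta))$ by the same rule as $Y^+$. The strong Markov property at $\zeta$ concludes the proof.
\end{proof}

\section{Convergence at a single time}\label{sec:single}
Let $d=1$. If $a$ is regularly varying of positive index, then \eqref{eq:one} implies \eqref{eq:SL} with $b_c(t)=b(ct)$. We now drop this assumption.

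\subsection{Stable limits and the central limit theorem}

\begin{thm}\label{thm:single}
Assume \eqref{eq:one} with arbitrary $a$ and $b$, and suppose that $J$ is not almost surely a constant multiple of $W$. The following are equivalent:
\begin{itemize}
\item[(i)] $m$ is slowly varying;
\item[(ii)] $Z$ is stable;
\item[(iii)] $\xi^2\chi(\xi)\to0$ as $|\xi|\to\infty$.
\end{itemize}
When they hold, $a$ is asymptotic to a regularly varying function of index $1/\beta$, where $\beta$ is the index of $Z$, and condition (II) of Theorem \ref{thm:main} is satisfied.
\end{thm}
\begin{proof}
Clearly (ii) implies (iii), and (iii) implies (i) by Proposition \ref{prop:cusp}. Assume (i), so that every sequence is regular, and take $\eps=1/4$.

Suppose first that $a(c)=O(c^{1/4})$. Summing \eqref{eq:vv} over dyadic scales, we see that $v(c)$ converges to some $v$, and that $b(t)=vt+O(t^{1/4})$. By \eqref{eq:R}, the variables $c^{-1/4}(\Sigma_k-vT_k)$ with $k=\lfloor n(c)/2\rfloor$ are tight. Since $n(c)=c^{1+o(1)}$, we get $(\Sigma_k-vT_k)/\sqrt k\to0$ in probability. For a random walk this forces $J-vW=0$ almost surely, which was excluded.

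Thus $a(c)c^{-1/4}$ is unbounded. Taking its approximate maximizers on long intervals, we see that the set $\mathcal D=\{c:a_{1/4}(c)\le2a(c)\}$ is unbounded. By Proposition \ref{prop:reg}, $Z$ is stable, and $a(ct)/a(c)\to t^{1/\beta}$ locally uniformly as $c\to\infty$ in $\mathcal D$. Since $1/\beta>1/4$, for large $c\in\mathcal D$ we have
\[
a_{1/4}(2c)\le\max\big\{2^{5/4}a(c),\,(1+o(1))a(2c)\big\}\le2a(2c),
\]
so $2c\in\mathcal D$. Hence $\mathcal D$ contains a sequence $2^jc_0$, and the locally uniform convergence along it shows that $a$ is regularly varying of index $1/\beta$. Every sequence is then dominant, and Proposition \ref{prop:reg} gives (II).
\end{proof}

The exponent $2$ in (iii) is sharp, since for the time-fractional diffusion $\chi(\xi)\sim C\xi^{-2}$. The case $J=vW$ has to be excluded: if $\E W<\infty$ and $W$ is non-lattice, then $X(t)-vt$ converges to a multiple of the stationary age. The next statement includes the central limit theorem, as the case $\beta=2$.

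\begin{coro}\label{cor:clt}
Let $\beta\in(1,2]$, and suppose that $J$ is not almost surely a constant multiple of $W$. There exist $a,b$ such that \eqref{eq:one} holds with a $\beta$-stable $Z$ if and only if $m$ is slowly varying and there is $v\in\R$ such that:
\begin{itemize}
\item[(i)] $J-vW$ has mean zero and lies in the domain of attraction of a $\beta$-stable law;
\item[(ii)] either $v=0$, or $m(t^2)\sim m(t)$ as $t\to\infty$.
\end{itemize}
\end{coro}
\begin{proof}
Suppose that \eqref{eq:one} holds with a $\beta$-stable $Z$. By Theorem \ref{thm:single}, (II) holds and $a$ has index $1/\beta<1$. By \eqref{eq:vv}, $v(c)$ converges to some $v$, and $|v(c)-v|\le Ca(c)/c$. By \eqref{eq:lln}, the variable $(\Sigma_{n(c)}-vT_{n(c)})/a(c)$ differs from $\wS^c_{n(c)}$ by a bounded deterministic term and a negligible one. So $J-vW$ is in the domain of attraction of $Z$, and its mean is zero because $a(c)=o(n(c))$. If $v\ne0$, then $\ell(c)\sim a(c)/|v|$, and \eqref{eq:age} reads $m(a(c))\sim m(c)$. By monotonicity and iteration, the relation $m(c^p)\sim m(c)$ holds either for all $p\in(0,1)$ or for none. Hence $m(a(c))\sim m(c)$ is equivalent to $m(t^2)\sim m(t)$.

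Conversely, take $b(c)=vc$, and let $a(c)$ be the norming constant for the sum of $\lfloor n(c)\rfloor$ copies of $J-vW$. Then (i) gives \eqref{eq:shear} and (ii) gives \eqref{eq:age}, so Lemma \ref{lem:suff} applies.
\end{proof}

For the example $J=W+G$ of the introduction, (i) forces $v=1$. Condition (ii) holds if $m(t)\sim\log\log t$ and fails if $m(t)\sim\log t$.

\subsection{A limit law without a scaling exponent}
Theorem \ref{thm:single} has no counterpart in regime (I).

\begin{thm}\label{thm:example}
There are a law of $(J,W)$ on $(0,\infty)^2$ and a continuous increasing function $a$ such that $X(t)/a(t)\Rightarrow Z$, where
\[
\E e^{-\theta Z}=\frac{1+\sqrt\theta}{1+\sqrt\theta+\theta},\qquad\theta\ge0,
\]
while neither $\log a(t)/\log t$ nor $\log\bP(W>t)/\log t$ converges as $t\to\infty$. In particular $a$ is not regularly varying, and $W$ belongs to no domain of attraction.
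\end{thm}

The reciprocal of the transform is $\frac32\int_0^\infty\sqrt{1+\theta y}\,(1+y)^{-5/2}dy$. This is a Bernstein function, so $Z$ exists. The point of the construction is that the same $Z$ is the marginal of a whole continuum of self-similar CTRW limits, with different exponents. This is the content of the next lemma, proved in Appendix \ref{app}.

\begin{lem}\label{lem:rep}
There are $h_0\in(0,1)$ and probability densities $\sigma_h$ on $(0,\infty)$, for $0\le h\le h_0$, such that $\sigma_h(y)$ is continuous in $h$, $\sigma_h(y)\le C(1+y)^{-5/2}$, and
\[
\frac1{\E\exp(-\theta\mathbf e^hZ)}=\int_0^\infty\sqrt{1+\theta y}\,\sigma_h(y)\,dy,\qquad\theta\ge0.
\]
Here $\mathbf e$ is standard exponential and independent of $Z$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:example}]
We let the exponent drift slowly with the scale. For $r\ge1$ put
\[
h(r)=\frac{h_0}8\big(7+\sin\log\log\log(r+20)\big)\in\big[\tfrac34h_0,h_0\big],\qquad\Lambda(r)=\exp\int_1^r\frac{d\rho}{\rho\,h(\rho)}.
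\]
Let $\bP(R>r)=r^{-1/2}$ for $r\ge1$. Given $R$, let $J/R$ have density $\sigma_{h(R)}$, and let $W/\Lambda(R)$ be an independent positive stable variable with Laplace transform $\exp(-\lambda^{h(R)})$. Then
\begin{multline*}
\sqrt r\,\E\big[1-e^{-\theta J/r-\lambda W/\Lambda(r)}\big]\\
=\int_{1/r}^\infty\int_0^\infty\Big[1-\exp\Big(-\theta\rho y-\Big(\frac{\lambda\Lambda(r\rho)}{\Lambda(r)}\Big)^{h(r\rho)}\Big)\Big]\sigma_{h(r\rho)}(y)\,dy\,\frac{d\rho}{2\rho^{3/2}}.
\end{multline*}
Let $r\to\infty$ along a sequence on which $h(r)\to h$. For fixed $\rho$ we have $h(r\rho)\to h$ and $\Lambda(r\rho)/\Lambda(r)\to\rho^{1/h}$. For $\rho\le1$ we have $\Lambda(r\rho)/\Lambda(r)\le\rho^{1/h_0}$, and the densities $\sigma_h$ have bounded means. So the inner integral is at most $C(1\wedge\rho^{3/4})$. By dominated convergence, the expression tends to
\[
\sqrt\pi\int_0^\infty\sqrt{\lambda^h+\theta y}\,\sigma_h(y)\,dy=\frac{\sqrt\pi\,\lambda^{h/2}}{\E\exp(-\theta(\mathbf e/\lambda)^hZ)}.
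\]
The Laplace version of \eqref{eq:MW} now gives, for all $\theta,\lambda>0$,
\[
\int_0^\infty e^{-\lambda t}\,\E e^{-\theta X(\Lambda(r)t)/r}\,dt\longrightarrow\int_0^\infty e^{-\lambda t}\,\E e^{-\theta t^hZ}\,dt.
\]
The expectations on the left are monotone in $t$ and the one on the right is continuous, so they converge for every $t>0$. At $t=1$ the limit does not depend on $h$. Hence $X(\Lambda(r))/r\Rightarrow Z$ as $r\to\infty$, and we take $a=\Lambda^{-1}$.

The same argument with $\theta=0$ gives $\sqrt r\,\oF(\Lambda(r))\to\sqrt\pi/\Gamma(1-h/2)$ along the sequence. So $\oF(t)$ is comparable to $a(t)^{-1/2}$. Finally, $\log\Lambda(r)/\log r=1/h(r)+o(1)$, so the limit points of $\log a(t)/\log t$ fill the interval $[\frac34h_0,h_0]$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:rep}}\label{app}
Let $G(w)=(1+w)/(1+w+w^2)$, so that $1/G(w)=w+1/(1+w)$. On the closed right half-plane, $G$ is bounded, has positive real part, and satisfies $|G(w)-1/w|\le C|w|^{-3}$. Put $V=\mathbf e^{h/2}$. As $h\to0$, each fixed positive or negative moment of $V$ is eventually finite and tends to $1$. The function to be represented is
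\[
F_h(\theta)=\frac1{\E G(V\sqrt\theta)}.
\]
It is analytic on $\mathbb C\setminus(-\infty,0]$, extends continuously to the closed upper half-plane, and satisfies
\begin{equation}\label{eq:Fasy}
F_h(\theta)=\sqrt\theta/\E[V^{-1}]+O(|\theta|^{-1/2}),\qquad|\theta|\to\infty.
\end{equation}

For $x>0$ set $\Theta_h(x)=\sqrt x\,\operatorname{Im}F_h(-1/x+i0)$, and put $s=1/(1+x)$. From $G(iy)=(1-iy^3)/(1-y^2+y^4)$ one computes
\[
\Theta_h(x)=\vartheta_h(s):=\frac{s\,Q(s)}{(1-s)^3P(s)^2+s^3Q(s)^2},\qquad P=\E\frac1{D},\quad Q=\E\frac{V^3}{D},
\]
where $D=(1-s)^2-V^2s(1-s)+V^4s^2$. We have $D\ge\frac14(1\wedge V^4)$ for $s\in[0,1]$. So the first two derivatives in $s$ of $1/D$ and $V^3/D$ are bounded by $C(V^N+V^{-N})$ for a fixed $N$. By dominated convergence, $h\mapsto\vartheta_h$ is continuous into $C^2[0,1]$ for small $h\ge0$.

For $h=0$ we have $V=1$ and $(1-s)^3+s^3=D$, so $\vartheta_0(s)=s$. Also $\Theta_h''(x)=s^3(2\vartheta_h'(s)+s\vartheta_h''(s))$. Hence there is $h_0\in(0,1)$ such that
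\[
(1+x)^{-3}\le\Theta_h''(x)\le3(1+x)^{-3},\qquad0\le h\le h_0.
\]
Define
\[
\sigma_h(y)=\frac2\pi\int_y^\infty\frac{\Theta_h''(x)}{\sqrt{x-y}}\,dx.
\]
This function is positive, continuous in $h$, and at most $C(1+y)^{-5/2}$. Since $\Theta_h$ and $\Theta_h'$ vanish at infinity, Fubini's theorem gives
\[
\int_x^\infty\sqrt{y-x}\,\sigma_h(y)\,dy=\int_x^\infty(x'-x)\,\Theta_h''(x')\,dx'=\Theta_h(x).
\]
Thus $\widetilde F_h(\theta)=\int_0^\infty\sqrt{1+\theta y}\,\sigma_h(y)\,dy$ has the same imaginary part as $F_h$ on the upper side of the cut. Both functions are real on $[0,\infty)$. By reflection, $F_h-\widetilde F_h$ is entire. It is $O(|\theta|^{1/2})$, hence constant. As $\theta\to+\infty$, dominated convergence gives $\widetilde F_h(\theta)=\sqrt\theta\int\sqrt y\,\sigma_h(y)\,dy+o(1)$. Comparing with \eqref{eq:Fasy}, we see that the constant is zero. Setting $\theta=0$ shows that $\sigma_h$ has total mass one. \qed

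\end{document}
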